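\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gt}{\widetilde{G}}

\begin{document}

\title{The slowest graphs to explore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How long can it take for simple random walk on a connected graph, finite or infinite, to visit $n$ distinct vertices? Linial conjectured, and Barnes and Feige proved, that the expected time is $O(n^3)$. We show that it is at most $\frac{4}{27}n^3+14n^2$, where the constant $4/27$ is optimal.

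For all sufficiently large $n$ we also determine the unique worst graph. It is not the lollipop, which has the largest cover time, but the barbell made of two cliques of order $\lfloor 2n/3\rfloor$ and a path of length $\lceil n/3\rceil$, with the walk started at the middle of the path.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, connected, locally finite graph, and let $X_0,X_1,\ldots$ be simple random walk on $G$. If $G$ is very large or infinite, then the walk will not be run until it has seen everything, and its efficiency is measured by the rate at which it finds new vertices.

\begin{Def}
The \emph{$n$-th discovery time} is
\[ T_n:=\min\big\{ j \,:\, |\{X_0,\ldots,X_j\}|=n \big\}. \]
We write $\Lambda_n:=\sup \E_x T_n$, where the supremum runs over all graphs $G$ as above with at least $n$ vertices and over all starting vertices $x$.
\end{Def}

Barnes and Feige \cite{BF} confirmed a conjecture of Linial by proving that $\Lambda_n=O(n^3)$. If $G$ has exactly $n$ vertices, then $\E_xT_n$ is the cover time, for which Feige \cite{F95} obtained the sharp bound $(4/27+o(1))n^3$. As far as we know, the sharp form of the Barnes--Feige theorem has remained open, even at the level of the leading constant.

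\begin{Prob} \label{prob:main}
Determine $\Lambda_n$. Which graphs are the slowest to explore?
\end{Prob}

Our first result gives the leading constant.

\begin{Thm} \label{thm:all_n}
For every $n\geq 2$ we have $\Lambda_n\leq \frac{4}{27}n^3+14n^2$.
\end{Thm}

The constant cannot be lowered even for infinite graphs, as is shown by a clique of order $\lfloor 2n/3\rfloor$ with an infinite pendant path.

One might now guess that the worst graph has just $n$ vertices, since further vertices give the walk more to find. This is false. The \emph{barbell} $B(k,t)$ consists of two disjoint cliques of order $k$ and a path with $t$ edges joining a vertex of one to a vertex of the other. It has $2k+t-1$ vertices. Its \emph{middle vertices} are the vertices of the path at distance $\lfloor t/2\rfloor$ from one of its ends. Our main result solves Problem~\ref{prob:main} for large $n$.

\begin{Thm} \label{thm:main}
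Let $n$ be sufficiently large, $k=\lfloor 2n/3\rfloor$ and $t=\lceil n/3\rceil$. For any connected, locally finite graph $G$ with at least $n$ vertices,
\[ \E_xT_n=\Lambda_n \quad\Longleftrightarrow\quad G\cong B(k,t) \text{ and $x$ is a middle vertex.} \]
Moreover,
\[ \Lambda_n=k(k-1)t+t^2+\left\lfloor \frac{t^2}{4}\right\rfloor+O\left(\frac{\log^2 n}{n}\right)
=\frac{4}{27}n^3-\frac{1}{12}n^2+O(n). \]
\end{Thm}

Thus $\Lambda_n$ exceeds the largest cover time of an $n$-vertex graph by $(1/36+o(1))n^2$; see Remark~\ref{rem:cover}. We have not computed the threshold for $n$, and we do not determine the maximizers below it.

\subsection{Background}

\subsubsection*{Hitting and cover times}
Aleliunas, Karp, Lipton, Lov\'asz and Rackoff \cite{AKLLR} used a spanning tree to show that the cover time of an $n$-vertex graph is $O(n^3)$. Brightwell and Winkler \cite{BW} proved that the largest hitting time is attained by a \emph{lollipop}, that is, a clique with a pendant path, with about $2n/3$ vertices in the clique. Feige \cite{F95} showed that this graph is asymptotically extremal for the cover time as well. He also proved that among trees the cover time is maximized by the path started from its middle \cite{F97}. The recent preprint \cite{Lol} shows that for every $n\geq6$ the unique $n$-vertex graph of maximum cover time is a lollipop.

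\subsubsection*{Short random walks}
The results above concern the time needed to visit prescribed vertices in a graph of order $n$. For discovery times the order of the graph is unrestricted, and the known universal bounds give only the order of magnitude. Boczkowski, Peres and Sousi \cite{BPS} extended the cubic bound of \cite{BF} to Eulerian digraphs. Benjamini and Salez \cite{BS} study the growth of the range on infinite graphs, and use chains of lollipops to build graphs on which it is slow.

\subsection{Our approach}

The first $n$ vertices found by the walk form a random set. Conditioned on this set, the walk is not a simple random walk on it, so cover time bounds cannot be applied directly. We work instead with the expected number of visits to a single vertex, a diagonal value of a Green function. Any connected $n$-vertex subgraph containing the vertex gives a bound on this quantity, whatever the rest of $G$ looks like. Since all these bounds hold at once, the subgraph may be chosen after the walk has been run.

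\subsection{Notations}

We write $d(v)$ for the degree of $v$ in $G$. For a vertex set $R$, let $G[R]$ be the induced subgraph, $e(R)$ its number of edges and $d_R(v)$ the degree of $v$ in it. We call $R$ connected if $G[R]$ is. The hitting time of a vertex or set $Z$ is $\tau_Z:=\min\{j\geq0: X_j\in Z\}$, and $r(v,Z)$ is the effective resistance between $v$ and $Z$ in $G$. Let $h_j:=1+\frac12+\cdots+\frac1j$. Asymptotic notation refers to $n\to\infty$ and is uniform in the graph and the vertices involved.

Up to time $T_n$, the walk from $x$ behaves exactly like the walk on the subgraph induced by the ball of radius $2n$ around $x$. If $G$ is infinite, then this ball is a finite graph with more than $2n$ vertices, so it is not the barbell of Theorem~\ref{thm:main}. It therefore suffices to prove both theorems for finite graphs. \textbf{From now on $G$ is finite and connected, and has at least $n\geq2$ vertices.} We set
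\[ \varphi(v):=\E_vT_n
\quad\text{and}\quad
\ell(v):=\frac{1}{d(v)}\,\E_v\big|\{j<T_n : X_j=v\}\big| . \]

\subsection{Our key bounding method}

Both theorems rest on the following reduction to a single $n$-vertex subgraph.

\begin{Thm} \label{thm:key}
For every vertex $x$ there is a connected set $R\ni x$ with $|R|=n$ such that
\[ \varphi(x)\leq n-1+\Phi(R), \quad\text{where}\quad \Phi(R):=\sum_{v\in R}d_R(v)\,\ell(v). \]
\end{Thm}

Bounding $T_n$ by adding up local times is a familiar idea; compare \cite{BF,BPS,BS}. The point here is that the set $R$ which supplies the degrees also bounds $\ell(v)$. If $G[R]$ has $D^2/2$ edges, then $\ell(v)$ is at most about $n-D$ on $R$, and $D^2(n-D)\leq 4n^3/27$.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

\subsubsection*{First part: finding a lollipop that contains the starting vertex}
If $\varphi(x)$ is nearly maximal, then $R$ contains an almost complete core of about $2n/3$ vertices. Any branching within $n-|K|-1$ steps of this core $K$ would cost about $2n^2/9$, which is more than we can afford. Hence a single unbranched path leaves the core. (The scheme of identifying a kernel and then excluding a branching tail is also used by Csikv\'ari and Harangi \cite{CH}, for an extremal problem on Perron vectors.)

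\subsubsection*{Second part: showing that the path ends in a second clique}
A walk started in the core does not do as well as the barbell, so $x$ lies on the path. The far end of the path must then be a slow starting point too. Applying the first part to a modified graph, we find a second core there. The two cores have the same order, and a direct computation shows that both are complete.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:basic}: resistances, tours, and the value for barbells.
\item Section~\ref{sec:bound}: the proofs of Theorems~\ref{thm:key} and~\ref{thm:all_n}.
\item Section~\ref{sec:kernel}: the structure of $G$ around a slow starting vertex.
\item Section~\ref{sec:tail}: walks started at the two ends of the tail.
\item Section~\ref{sec:end}: the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{Basic results and estimates} \label{sec:basic}

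The following facts hold for every finite connected graph with $m$ edges. They can be found in \cite[Chapters 2, 3 and 5]{AF}, except for the inequality in (d), which is from \cite{CFS}.

\begin{Prop} \label{prop:facts}
\leavevmode
\begin{enumerate}[(a)]
\item The resistance $r(u,v)$ is the minimum energy of a unit flow from $u$ to $v$. It is a metric, it is at most $1$ on edges, and it cannot decrease when we pass to a subgraph.
\item The walk from $v$ visits $v$ on average $d(v)r(v,Z)$ times before $\tau_Z$. Also, $\E_u\tau_v+\E_v\tau_u=2m\,r(u,v)$.
\item Let $\zeta$ be a stopping time with finite mean and $X_\zeta=X_0=v$. Then each vertex $w$ is visited on average $d(w)\,\E_v\zeta/(2m)$ times before $\zeta$.
\item The sum of $r(u,v)$ over all edges $uv$ is one less than the number of vertices (Foster's theorem). For every edge $uv$ we have $r(u,v)\geq\frac1{d(u)+1}+\frac1{d(v)+1}$.
\item If $uv$ is a bridge and the side containing $u$ has $m'$ edges, then $\E_u\tau_v=2m'+1$.
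\item Let $w_0w_1\ldots w_t$ be a path whose inner vertices have degree $2$. The walk from $w_i$ reaches $\{w_0,w_t\}$ after $i(t-i)$ steps on average, and it does so at $w_t$ with probability $i/t$.
\end{enumerate}
\end{Prop}

\begin{Lemma} \label{lem:flow}
If $u$ has $j$ neighbors $y$ with $r(y,v)\leq\eta$, then $\sqrt{r(u,v)}\leq j^{-1/2}+\sqrt\eta$.
\end{Lemma}
\begin{proof}
Send $1/j$ from $u$ to each of these neighbors, and add the average of the optimal unit flows from them to $v$. The square root of the energy is a norm, so the claim follows from the triangle inequality.
\end{proof}

\subsection{Tours}

\begin{Def}
Let $\Ac$ be a family of nonempty vertex sets, called \emph{targets}. The \emph{tour} of $\Ac$ from $v$ is the walk from $v$, stopped at the first time $\zeta$ at which it is at $v$ and has met every target. Its \emph{cost} is
\[ c_v(\Ac):=\frac{\E_v\zeta}{2|E(G)|}. \]
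For a vertex set $A$, we write $c_v(A)$ for the cost of the family of its singletons.
\end{Def}

By Proposition~\ref{prop:facts}(c), each vertex $w$ is visited on average $d(w)c_v(\Ac)$ times before $\zeta$. In particular,
\begin{equation} \label{eq:ell}
\ell(v)\leq c_v(\Ac)\quad\text{if every tour of $\Ac$ from $v$ visits at least $n$ vertices.}
\end{equation}
Part (b) of the next lemma is a form of the spanning tree argument of \cite{AKLLR}, and part (c) is Matthews' argument \cite{M}. Feige \cite{F97} used coupon-collector savings of this kind to improve spanning tree bounds.

\begin{Lemma} \label{lem:tour}
\leavevmode
\begin{enumerate}[(a)]
\item The cost of a single target $Z$ from $v$ is $r(v,Z)$.
\item If $u=v$ or $\{u\}\in\Ac$, then $c_v(\Ac\cup\Bc)\leq c_v(\Ac)+c_u(\Bc)$.
\item For a nonempty vertex set $B$ we have $c_v(B)\leq h_{|B|}\max_{w\in B}r(v,w)$.
\end{enumerate}
\end{Lemma}
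\begin{proof}
Part (a) follows from Proposition~\ref{prop:facts}(b) and (c).

For (b), consider the tour of $\Bc$ that begins at the first visit to $u$, and cut it out of the trajectory. By the strong Markov property, what remains is a simple random walk from $v$. When this walk completes its tour of $\Ac$, the original walk is at $v$ and has met all targets of $\Ac\cup\Bc$.

For (c), we may assume that $v\notin B$. Let $y_1,y_2,\ldots$ be a uniformly random ordering of $B$, independent of the walk, and let $\zeta_i$ be the length of the tour of $y_1,\ldots,y_i$. If $y_i$ has been visited by time $\zeta_{i-1}$, then $\zeta_i=\zeta_{i-1}$. Otherwise $\zeta_i-\zeta_{i-1}$ has conditional mean $2|E(G)|\,r(v,y_i)$. In the latter case $y_i$ is the last of $y_1,\ldots,y_i$ to be visited, an event of probability $1/i$. Summing over $i$ gives the claim.
\end{proof}

By (a) and (b), adding to a set $A$ one neighbor of $A\cup\{v\}$ raises $c_v(A)$ by at most $1$. We will use this repeatedly.

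\subsection{The value for barbells}

For $1\leq k\leq n-1$ and $t=n-k$ let
\[ g(k):=k(k-1)t+t^2 \quad\text{and}\quad f(k):=g(k)+\lfloor t^2/4\rfloor . \]
By Proposition~\ref{prop:facts}(e), $g(k)$ is the expected time to get from one end of the path of $B(k,t)$ to the other. A clique and the inner vertices of the path together have only $n-1$ vertices. Hence a walk started on the path must visit both of its ends by time $T_n$, and so
\begin{equation} \label{eq:lower}
\varphi(x)\geq f(k)\quad\text{for a middle vertex $x$ of $B(k,t)$.}
\end{equation}
Set $k_n:=\lfloor 2n/3\rfloor$, $g_n:=g(k_n)$ and $f_n:=f(k_n)$. The identity
\begin{equation} \label{eq:cubic}
D^2(n-D)=\tfrac{4}{27}n^3-\big(D-\tfrac23n\big)^2\big(D+\tfrac13n\big),
\end{equation}
valid for every real $D$, gives
\begin{equation} \label{eq:fg}
g_n=\tfrac4{27}n^3-\tfrac19n^2+O(n)
\quad\text{and}\quad
f_n=g_n+\tfrac1{36}n^2+O(n).
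\end{equation}

\begin{Lemma} \label{lem:fg}
For large $n$ and $k\neq k_n$ we have $g(k)\leq g_n$ and $f(k)\leq f_n-n/7$.
\end{Lemma}
\begin{proof}
The case $k=1$ is clear, as $f(1)=O(n^2)$. We have
\[ g(k+1)-g(k)=(k-1)(2n-3k-2)-1, \]
and $f(k+1)-f(k)$ is smaller than this by $\lfloor (n-k)/2\rfloor$. For $2\leq k<k_n$ the product is at least $k_n-2$ by concavity, so both differences exceed $n/7$. For $k\geq k_n$ the product is at most $0$, so both differences are negative, and $f(k_n+1)-f(k_n)\leq -n/6$.
\end{proof}

\section{Bounding via $n$-vertex subgraphs} \label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $\mathcal R:=\{X_0,\ldots,X_{T_n}\}$. This is a random connected set of size $n$ that contains $x$. Exactly $n-1$ of the first $T_n$ steps lead to a new vertex. To count the others, fix an ordered pair $(v,w)$ of adjacent vertices. Let $\rho$ be the first time at which the walk is at $v$ and has already visited $w$. A step from $v$ to $w$ that does not discover $w$ starts at time $\rho$ or later.

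Suppose that $\rho<T_n$. The walk $X_\rho,X_{\rho+1},\ldots$ is a simple random walk from $v$. By the time it has seen $n$ vertices, so has the original walk. Until then it steps from $v$ to $w$ on average $\ell(v)$ times. Thus the expected contribution of $(v,w)$ is at most
\[ \PP_x(\rho<T_n)\,\ell(v)\leq \PP_x(v,w\in\mathcal R)\,\ell(v). \]
Summing over all pairs gives $\varphi(x)\leq n-1+\E_x\Phi(\mathcal R)$. Take for $R$ a value of $\mathcal R$ that maximizes $\Phi$.
\end{proof}

Next we bound $\ell$ on $R$. Combining a spanning tree with Foster's theorem goes back to \cite{F95,CFS}; we need a version with a small error term.

\begin{Lemma} \label{lem:foster}
Let $R$ be a connected set of size $n$, let $D:=\sqrt{2e(R)}$, and set
\[ S:=\{u\in R : d_R(u)+1>D/4\},\qquad s:=|S|. \]
There is a number $y\geq0$ such that at most $y+n$ edges of $G[R]$ are not inside $S$, and for every $v\in R$
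\begin{align}
\ell(v)&\leq n-1-s+\frac{12n-4y}{D}, \label{eq:F1}\\
\ell(v)&\leq n-1-D+\frac{14n-2y}{D}. \label{eq:F2}
\end{align}
\end{Lemma}
\begin{proof}
Let $F$ be a spanning tree of $G[R]$. Put $d'(u):=d_R(u)-d_F(u)$ and $y:=\sum_{u\in R\setminus S}d'(u)$. An edge not inside $S$ either belongs to $F$ or is counted by $y$, which proves the first claim.

By \eqref{eq:ell} and Lemma~\ref{lem:tour}(a),(b), $\ell(v)$ is at most the sum of the resistances of the edges of $F$. These resistances do not decrease if we compute them in $G[R]$. Applying Proposition~\ref{prop:facts}(d) to $G[R]$, we get
\[ \ell(v)\leq n-1-\sum_{u\in R}\frac{d'(u)}{d_R(u)+1}. \]
For $u\notin S$ the summand is at least $4d'(u)/D$. For $u\in S$ it is at least $1-4(d_F(u)+1)/D$. Since $\sum_u (d_F(u)+1)\leq3n$, we obtain \eqref{eq:F1}.

The first claim gives $D^2\leq s^2+2y+2n$. It follows that
\begin{equation} \label{eq:Ds}
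D\leq s+\frac{2y+2n}{D};
\end{equation}
this is trivial if $s\geq D$, and otherwise we use $s^2\leq sD$. Combining \eqref{eq:F1} and \eqref{eq:Ds} yields \eqref{eq:F2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all_n}]
Let $R$ be given by Theorem~\ref{thm:key}. Since $\sum_{v\in R}d_R(v)=D^2\geq n-1$, inequality \eqref{eq:F2} gives
\begin{equation} \label{eq:main_bound}
\varphi(x)\leq n-1+\Phi(R)\leq D^2(n-D)-2yD+14nD .
\end{equation}
Now use \eqref{eq:cubic} and $D<n$.
\end{proof}

\section{Determining the kernel} \label{sec:kernel}

In the rest of the paper $n$ is sufficiently large.

\begin{Def}
A \emph{kernel} of $G$ is a set $K\cup\{w_1,\ldots,w_t\}$ of $n=|K|+t$ vertices such that
\begin{enumerate}[(i)]
\item $\big||K|-\frac23n\big|\leq n^{2/3}$;
\item every vertex of $K$ has degree at least $3$, and $r(u,v)\leq n^{-1/3}$ for all $u,v\in K$;
\item exactly one edge of $G$ leaves $K$, and it joins some $a\in K$ to $w_1$;
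\item $aw_1\ldots w_t$ is a path, and $w_1,\ldots,w_{t-1}$ have degree $2$ in $G$.
\end{enumerate}
We call $K$ the \emph{core}, $a$ the \emph{gate}, $w_1\ldots w_t$ the \emph{tail}, and $z:=w_t$ the \emph{tip}.
\end{Def}

By (iii), $G[K]$ is connected, and the resistances between vertices of $K$ depend only on $G[K]$. The rest of $G$ is attached to the kernel at the tip alone.

\begin{Thm} \label{thm:kernel}
If $\varphi(x)\geq\frac4{27}n^3-\frac15n^2$, then $x$ lies in a kernel.
\end{Thm}
\begin{proof}
Let $R\ni x$ be given by Theorem~\ref{thm:key}, so that
\begin{equation} \label{eq:Phi_large}
\Phi(R)\geq\tfrac4{27}n^3-\tfrac15n^2-n .
\end{equation}
We show that $R$ is a kernel. Let $D,S,s,y$ be as in Lemma~\ref{lem:foster}.

\smallskip\noindent\textbf{Step 1: the core.}
From \eqref{eq:main_bound} and \eqref{eq:cubic} we get $D=\frac23n+O(\sqrt n)$ and $y=O(n)$. By \eqref{eq:F1}, \eqref{eq:Phi_large} and \eqref{eq:cubic},
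\[ D^2(n-s)+O(n^2)\geq\Phi(R)\geq D^2(n-D)-O(n^2). \]
Together with \eqref{eq:Ds} this gives $s=D+O(1)$. Only $O(n)$ edges of $G[R]$ are not inside $S$, so $2e(S)\geq s^2-O(n)$.

Let $K_0$ consist of the vertices of $S$ with at least $2s/3$ neighbors in $S$. Then $|S\setminus K_0|=O(1)$, and so only $O(n)$ edges of $G[R]$ are not inside $K_0$. Any two vertices of $K_0$ have at least $s/3$ common neighbors, so the resistance between them is at most $6/s$.

Let $K$ be obtained from $K_0$ by adding the vertices of $R$ that have at least $\sqrt n$ neighbors in $K_0$. At most $O(\sqrt n)$ vertices are added. Put $k:=|K|$ and $t:=n-k$. Then:
\begin{itemize}
\item $k=\frac23n+O(\sqrt n)$ and $\sum_{v\in K}d_R(v)=(\frac49+o(1))n^2$;
\item every vertex of $R\setminus K$ has $O(\sqrt n)$ neighbors in $K$;
\item $r(u,v)=O(n^{-1/2})$ for all $u,v\in K$, by Lemma~\ref{lem:flow} and the triangle inequality.
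\end{itemize}
In particular, $K$ satisfies (i) and (ii), and $c_v(K)=o(1)$ for $v\in K$ by Lemma~\ref{lem:tour}(c).

For every $v\in R$ we have $\ell(v)\leq c_v(R)\leq t+o(1)$. Indeed, let $j\geq0$ be the distance from $v$ to $K$ in $G[R]$. A shortest path to $K$ costs at most $j$, the rest of $K$ costs $o(1)$, and the remaining $t-j$ vertices cost at most $1$ each. Consequently, for any $\gamma\geq0$, if $\ell(v)\leq t-\gamma+o(1)$ for all $v\in K$, then
\begin{equation} \label{eq:saving}
\Phi(R)\leq D^2t-\big(\tfrac49+o(1)\big)\gamma n^2+o(n^2).
\end{equation}

\smallskip\noindent\textbf{Step 2: few edges outside the core.}
We split $R\setminus K$ into blocks. Let $B_1$ be the set of its vertices that have a neighbor in $K$. As long as $A_i:=K\cup B_1\cup\cdots\cup B_i$ is not all of $R$, choose $u_i\in A_i$ with the most neighbors in $R\setminus A_i$, and let $B_{i+1}$ be the set of these neighbors. Put $b_i:=|B_i|$ and $Y:=\sum_i(b_i-1)$.

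For $v\in K$ and $w\in B_1$ we have $r(v,w)\leq 1+O(n^{-1/2})$. Using Lemma~\ref{lem:tour} and $h_b\leq b-\frac{b-1}2$, we get
\[ \ell(v)\leq c_v(K)+c_v(B_1)+\sum_{i\geq1}c_{u_i}(B_{i+1})
\leq\sum_{i\geq 1} h_{b_i}+o(1)\leq t-\frac Y2+o(1). \]
Since $D^2t\leq(k^2+O(n))t\leq\frac4{27}n^3+O(n^2)$, comparing \eqref{eq:Phi_large} and \eqref{eq:saving} shows that $Y=O(1)$.

Hence all $b_i$ are bounded, and all but $O(1)$ of them equal $1$. There are $O(\sqrt n)$ edges between $K$ and $B_1$. A vertex of $B_i$ has at most $b_i-1$ neighbors in $B_i$. By the choice of $u_i$, it has at most $b_{i+1}$ neighbors in later blocks. Thus $e(R\setminus K)\leq t+O(1)$, and $D^2\leq k(k-1)+2t+O(\sqrt n)$. By Lemma~\ref{lem:fg} and \eqref{eq:fg},
\[ D^2t\leq g(k)+t^2+o(n^2)\leq\tfrac4{27}n^3+o(n^2). \]
As $\frac29>\frac15$, the bound \eqref{eq:saving} with $\gamma=\frac12$ would contradict \eqref{eq:Phi_large}. Therefore
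\begin{equation} \label{eq:impossible}
\text{it is impossible that }\ \ell(v)\leq t-\tfrac12+o(1)\ \text{ for all } v\in K.
\end{equation}

\smallskip\noindent\textbf{Step 3: no branching.}
We now work in the whole graph $G$. We prove by induction on $i=0,1,\ldots,t-1$ that exactly one edge leaves $R_i:=K\cup\{w_1,\ldots,w_i\}$, and we define $w_{i+1}$ to be its outer end. At least one edge leaves $R_i$, because $|R_i|<n$. Suppose that there are two such edges, with outer ends $p$ and $q$. If $i\geq1$, then by induction both start at $w_i$, and so $p\neq q$. Let $v\in K$, and note that $c_v(R_i)\leq i+o(1)$.
\begin{itemize}
\item If $p=q$, then $i=0$, and Lemma~\ref{lem:flow} gives $r(v,p)\leq\frac12+o(1)$. Hence $c_v(K\cup\{p\})\leq\frac12+o(1)$. Add $t-1$ further vertices at cost at most $1$ each.
\item If $p\neq q$ and $i\leq t-2$, apply Lemma~\ref{lem:tour}(c) to the two vertices $p,q$, starting from $w_i$ if $i\geq1$ and from $v$ if $i=0$. This gives $c_v(R_i\cup\{p,q\})\leq i+\frac32+o(1)$. Add $t-i-2$ further vertices at cost at most $1$ each.
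\item If $i=t-1$, add the single target $\{p,q\}$ to the singletons of $R_{t-1}$. This costs at most $r(w_{t-1},\{p,q\})\leq\frac12$.
\end{itemize}
In each case the tour visits at least $n$ vertices and costs at most $t-\frac12+o(1)$. By \eqref{eq:ell} this contradicts \eqref{eq:impossible}.

So $R_t$ is a kernel. It is the only connected set of size $n$ containing $K$, and hence $R=R_t$.
\end{proof}

\section{Estimates at the two ends of the tail} \label{sec:tail}

Fix a kernel with core $K$, gate $a$, tail $w_1\ldots w_t$ and tip $z$. Let $\sigma_K$ be the first time by which all of $K$ has been visited, and let $c(K):=\max_{v\in K}c_v(K)$. By Lemma~\ref{lem:tour}(c),
\begin{equation} \label{eq:cK}
c(K)=O\big(n^{-1/3}\log n\big).
\end{equation}
We will often restart the walk and forget its past: after any stopping time, the expected time left until $T_n$ is at most the value of $\varphi$ at the current vertex.

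\subsection{Starting in the core}

\begin{Lemma} \label{lem:core}
For every $v\in K$ we have
\begin{enumerate}[(a)]
\item $\PP_v(\tau_z<\sigma_K)\leq c(K)/t$;
\item $\E_v\min(\sigma_K,T_n)=O\big(n^2c(K)\big)=o(n^2)$;
\item $\varphi(v)\leq g_n+o(n^2)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Each vertex $w$ is visited on average at most $d(w)c(K)$ times before $\sigma_K$. In particular, the expected number of steps from $a$ to $w_1$ before $\sigma_K$ is at most $c(K)$. After each such step the walk reaches $z$ before $a$ with probability $1/t$. This proves (a).

Before $\tau_z$ the walk is confined to $n-1$ vertices, each of degree less than $n$. Hence $\E_v\min(\sigma_K,\tau_z)\leq n^2c(K)$. If $\tau_z<\sigma_K$, we restart at $\tau_z$. By (a) and Theorem~\ref{thm:all_n} this adds at most $\Lambda_nc(K)/t=O(n^2c(K))$, which proves (b).

If $\sigma_K<\tau_z$, then $T_n=\tau_z$. The same restart thus gives $\varphi(v)\leq\E_v\tau_a+\E_a\tau_z+o(n^2)$. Proposition~\ref{prop:facts}(b), applied to $G[K]$, gives $\E_v\tau_a\leq2e(K)r(v,a)=o(n^2)$. By Proposition~\ref{prop:facts}(e),
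\begin{equation} \label{eq:cross}
\E_a\tau_z=\sum_{j=0}^{t-1}\big(2(e(K)+j)+1\big)=2e(K)t+t^2 .
\end{equation}
This is at most $g(|K|)\leq g_n$, and (c) follows.
\end{proof}

\subsection{Starting at the tip}

\begin{Lemma} \label{lem:tip}
Suppose that $\varphi(z)\geq\frac4{27}n^3-\frac16n^2$. Then the set
\[ K':=V(G)\setminus\big(K\cup\{w_1,\ldots,w_{t-1}\}\big) \]
satisfies conditions (i) and (ii) for a core, and $|K'|\geq|K|$. In particular, $K'$ is the core of a kernel with gate $z$.
\end{Lemma}
\begin{proof}
Consider all kernels of $G$ with tip $z$, and let $A$ be the set of their gates. Each of them consists of $z$ and a component of $G-z$, and its core is the set of vertices of degree at least $3$ in that component. At time $\tau_A$ the walk from $z$ has seen the whole tail of one of these kernels. Covering the corresponding core then brings the count to at least $n$. By Lemma~\ref{lem:core}(b),
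\begin{equation} \label{eq:tip}
\E_z\min(T_n,\tau_A)\geq\varphi(z)-o(n^2)\geq\tfrac4{27}n^3-\big(\tfrac16+o(1)\big)n^2
= g_n-\big(\tfrac1{18}+o(1)\big)n^2 .
\end{equation}

Construct $\Gt$ as follows. In each of these kernels delete the vertices of the core other than the gate, and attach to the gate a pendant path on $n$ new vertices. The modified components now contain only vertices of degree at most $2$. The walks from $z$ on $G$ and on $\Gt$ agree up to time $\tau_A$. By \eqref{eq:tip} and Theorem~\ref{thm:kernel}, the vertex $z$ lies in a kernel of $\Gt$. The core $L$ of this kernel avoids the modified components. Let $a'$ be its gate.

The vertex $z$ cannot be the tip of this kernel. Otherwise it would also be a kernel of $G$ with tip $z$, and it would have been modified.

Suppose that $z$ is another vertex of the tail, at distance $j\geq1$ from $a'$. Then $d(z)=2$ and $A=\{a\}$. The vertices $a$ and $a'$ are joined by a path of length $t+j\leq n$ whose inner vertices have degree $2$. By Proposition~\ref{prop:facts}(f) and Lemma~\ref{lem:core}(c), both applied in $\Gt$,
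\[ \E_z\min(T_n,\tau_a)\leq jt+\frac{t}{t+j}\,g_n+o(n^2)
\leq g_n-j\Big(\frac{g_n}{n}-t\Big)+o(n^2). \]
This is at most $g_n-(\frac4{27}-o(1))n^2$, which contradicts \eqref{eq:tip}.

Hence $z\in L$. Since $w_{t-1}\notin L$, the unique edge leaving $L$ is $zw_{t-1}$. By connectivity $L=K'$, so $K'$ satisfies (i) and (ii). Finally, if $|K'|<k:=|K|$, then, as in \eqref{eq:cross},
\[ \E_z\tau_a=2e(K')t+t^2\leq g(k)-2(k-1)t\leq g_n-\big(\tfrac49-o(1)\big)n^2, \]
which again contradicts \eqref{eq:tip}.
\end{proof}

\section{Putting the pieces together} \label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lower} it suffices to consider pairs $(G,x)$ with $\varphi(x)\geq f_n$. We first show that this forces $G\cong B(k_n,n-k_n)$.

By \eqref{eq:fg} and Theorem~\ref{thm:kernel}, the vertex $x$ lies in a kernel. We use the notation of Section~\ref{sec:tail} for it, with $k:=|K|$. By Lemma~\ref{lem:core}(c), $x$ is not in the core. So $x=w_i$ for some $1\leq i\leq t$. Put $p:=i/t$. Restarting the walk when it first reaches $\{a,z\}$ gives
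\begin{equation} \label{eq:interp}
\varphi(w_i)\leq i(t-i)+(1-p)\varphi(a)+p\,\varphi(z).
\end{equation}

\smallskip\noindent\textbf{There is a second core.}
If $\varphi(z)<\frac4{27}n^3-\frac16n^2$, then \eqref{eq:interp}, \eqref{eq:fg} and Lemma~\ref{lem:core}(c) give
\[ \varphi(x)\leq g_n+\Big(\frac{p(1-p)}9-\frac p{18}+o(1)\Big)n^2
\leq g_n+\Big(\frac1{144}+o(1)\Big)n^2<f_n . \]
So Lemma~\ref{lem:tip} applies. Thus $G$ consists of two cores $K$ and $K'$ with $|K'|\geq k$, joined by the path $aw_1\ldots w_{t-1}z$.

\smallskip\noindent\textbf{The cores have the same order.}
Suppose that $|K'|>k$, and let $\mathcal F$ be the event $\{\tau_{w_1}<\tau_z<\tau_a\}$. By Proposition~\ref{prop:facts}(f),
\[ \PP_x(\mathcal F)=\frac{t-i}{t-1}\cdot\frac1t\geq\frac{t-i}{t^2}. \]
Stop the walk when it first reaches $\{a,z\}$. On $\mathcal F$ it has seen all of $w_1,\ldots,w_{t-1}$, and $|K'|+t-1\geq n$. By Lemma~\ref{lem:core}(b) for $K'$, the expected remaining time is then $o(n^2)$. Off $\mathcal F$ it is at most $g_n+o(n^2)$, by Lemma~\ref{lem:core}(c) for $K$ or $K'$. Hence
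\[ \varphi(x)\leq g_n+(t-i)\Big(i-\frac{g_n}{t^2}\Big)+o(n^2)\leq g_n+o(n^2), \]
because $g_n/t^2=(\frac43+o(1))n>i$. This contradicts $\varphi(x)\geq f_n$, so $|K'|=k$.

\smallskip\noindent\textbf{The cores are complete.}
Let $\rho:=\max(\tau_a,\tau_z)$. Before time $\rho$ the walk sees at most $k+t-1=n-1$ vertices, so $T_n\geq\rho$. Equality holds unless the core reached first is still not covered at time $\rho$. In that case it is enough to cover the other core. Lemma~\ref{lem:core}(a) and (b) therefore give
\begin{equation} \label{eq:error}
0\leq\E_x(T_n-\rho)=O\big(n\,c(K)\,c(K')\big),
\end{equation}
which is $o(n)$ by \eqref{eq:cK}. Let $\mu$ and $\mu'$ be the numbers of non-adjacent pairs in $K$ and $K'$. By Proposition~\ref{prop:facts}(f) and \eqref{eq:cross},
\begin{equation} \label{eq:rho}
\E_x\rho=i(t-i)+g(k)-2\mu(t-i)-2\mu' i .
\end{equation}
We know that $\E_x\rho\geq f_n-o(n)$. Since the right-hand side of \eqref{eq:rho} is at most $f(k)$, Lemma~\ref{lem:fg} gives $k=k_n$. It then follows that $i(t-i)\geq t^2/4-o(n)$, so $i=t/2+o(\sqrt n)$. Now a single missing edge would lower \eqref{eq:rho} by $(1+o(1))t$. Hence $\mu=\mu'=0$, and $G\cong B(k_n,n-k_n)$.

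\smallskip\noindent\textbf{The starting vertex.}
We have shown that $\Lambda_n$ is attained, only on this barbell, and only at vertices of its path. Any two vertices of one clique are at resistance $2/k$, so $c(K)=c(K')=O(\log n/n)$ by Lemma~\ref{lem:tour}(c). Thus \eqref{eq:error} and \eqref{eq:rho} become
\[ \varphi(w_i)=g_n+i(t-i)+O\big(\log^2n/n\big). \]
The integer $i(t-i)$ takes its maximum $\lfloor t^2/4\rfloor$ exactly at the middle vertices. If there are two of them, they give the same value by symmetry. This proves the characterization and the first formula for $\Lambda_n$. The second formula follows from \eqref{eq:fg}.
\end{proof}

\begin{Rem} \label{rem:cover}
The same estimates show that the largest cover time of an $n$-vertex graph is $g_n+o(n^2)$. The lower bound is given by a lollipop. For the upper bound, Theorem~\ref{thm:kernel} lets us assume that $G$ is itself a kernel. Then $\varphi(z)\leq t^2+o(n^2)$ by Lemma~\ref{lem:core}(b), so Lemma~\ref{lem:core}(c) and \eqref{eq:interp} give $\varphi\leq g_n+o(n^2)$ everywhere. By \eqref{eq:fg}, allowing more than $n$ vertices therefore raises the maximum by $(1/36+o(1))n^2$.
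\end{Rem}

\end{document}
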